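\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{{\bf A short proof of $L^1$-convergence rates to the Barenblatt solution for damped compressible Euler equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} We study the large time behavior of finite-mass $L^\infty$ entropy solutions of the one-dimensional isentropic Euler equations with friction. Luo and Xiao obtained rates of convergence to the Barenblatt solution, with $L^1$ exponent $\frac{\gamma}{2(\gamma+1)^2}$, for adiabatic exponents $\gamma\ge2$ and $1<\gamma<9/7$. We give a short proof of their theorem which uses a single entropy and needs no time weights or iteration. The idea is to restart the porous medium equation from the Euler density at a late time and to use its $L^1$ contraction property. The proof covers every $\gamma>1$ and gives the larger $L^1$ exponent $\frac1{2(\gamma+1)}$, up to an arbitrarily small loss. This exponent is optimal under the same hypotheses.

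\section{Introduction}

We are concerned with the damped isentropic Euler system
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+m_x=0,\\
m_t+(\rho u^2+\kappa\rho^\gamma)_x=-\alpha m,
\end{array}\right.
\end{equation}
for the density $\rho$, velocity $u$ and momentum $m=\rho u$ of a gas on the line, with data
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad \rho_0\ge0,\qquad \int_\R\rho_0\,dx=M\in(0,\infty).
\end{equation}
Here $\gamma>1$, and we adopt the normalization $\alpha=\kappa=\frac{(\gamma-1)^2}{4\gamma}$ of \cite{LX1}.

If inertia is neglected, the momentum is given by Darcy's law and the density solves the porous medium equation (PME)
\begin{equation}\label{pme}
r_t=(r^\gamma)_{xx}.
\end{equation}
Hsiao and Liu \cite{HL} justified this approximation for small solutions away from vacuum. For finite mass the expected limit is the Barenblatt solution $\bar\rho$ of mass $M$; see Liu \cite{LIU}. Huang, Marcati and Pan \cite{HMP} proved this convergence for large entropy solutions. In $L^1$, Huang, Pan and Wang \cite{HPW} reached the decay exponent $\frac1{4(\gamma+1)}-\varepsilon$ for $1<\gamma<3$, and Geng and Huang \cite{GH} reached $\frac1{(\gamma+1)^2}-\varepsilon$ for $\gamma\ge2$. The main theorem of Luo and Xiao \cite{LX1} states that, under the hypotheses of Theorem \ref{main} below,
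\begin{align}
\|(\rho-\bar\rho)(t)\|_{L^1}&\le C_\varepsilon(1+t)^{-\frac{\gamma}{2(\gamma+1)^2}+\varepsilon}
&&\text{if }\gamma\ge2\text{ or }1<\gamma<\tfrac97,\label{lx1}\\
\|(\rho-\bar\rho)(t)\|_{L^\gamma}^\gamma&\le C_\varepsilon(1+t)^{-\frac{\gamma^2+\gamma-1}{(\gamma+1)^2}+\varepsilon}
&&\text{if }\gamma\ge2,\label{lx2}\\
\|(\rho-\bar\rho)(t)\|_{L^{\gamma+1}}^{\gamma+1}&\le C_\varepsilon(1+t)^{-\frac{\gamma^2+2\gamma}{(\gamma+1)^2}+\varepsilon}
&&\text{if }1<\gamma<\tfrac97.\label{lx3}
\end{align}
Their proof estimates relative entropies around the Barenblatt flow, and for $\gamma<9/7$ it requires a long analysis of Hessians. In the sequel \cite{LX2}, which also treats time-dependent damping, they extend \eqref{lx1} to all $\gamma>1$. That argument combines two entropies with the iteration of time-weighted estimates of Geng, Huang and Wu \cite{GHW}.

In the present paper we prove \eqref{lx1}--\eqref{lx3}, with better exponents, by one short argument valid for all $\gamma>1$. None of the estimates in the works above is assumed. Apart from the formula for the weak entropies, we quote only classical properties of \eqref{pme}, listed in Lemma \ref{lem:pme}.

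Section 2 contains the setting and the main result. Section 3 collects some elementary inequalities and the facts about the PME. In Section 4 we derive two comparison estimates from the entropy inequality, and in Section 5 we deduce the theorem from them.

\section{Preliminaries and main result}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\|\cdot\|=\|\cdot\|_2$, and $f(t)=f(\cdot,t)$. Integrals without limits are over $x\in\R$. The positive constants $c,C$ never depend on time. We set
$$
k=\frac1{\gamma+1},\qquad \theta=\frac{\gamma-1}2,\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)}>-1,
$$
so that $k+\gamma k=1$. By \cite{LPT}, each convex $g\in C^2(\R)$ generates a convex weak entropy pair
\begin{equation}\label{pair}
\begin{aligned}
\eta&=\rho\int_{-1}^1g(u+z\rho^\theta)(1-z^2)^\lambda dz,\\
q&=\rho\int_{-1}^1g(u+z\rho^\theta)(u+\theta z\rho^\theta)(1-z^2)^\lambda dz.
\end{aligned}
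\end{equation}

\begin{definition}
An $L^\infty$ entropy solution of \eqref{euler}--\eqref{data} is a weak solution $(\rho,m)$, $m=\rho u$, such that $\rho\ge0$ and $u$ are bounded on every strip $\R\times(0,T)$, and
\begin{equation}\label{entropy}
\eta_t+q_x+\alpha m\eta_m\le0
\end{equation}
holds in the sense of distributions on $\R\times(0,\infty)$ for all the pairs \eqref{pair}.
\end{definition}

Boundedness of $u$ is part of the framework of \cite{HPW,LX1,LX2}; see \cite[Lemma 3.3]{LX1}. It does not matter whether $g$ is required to be $C^2$ or smooth, since $g$ can be mollified.

As usual, we take the representative of $(\rho,m)$ that is weakly-$*$ continuous in time. On each strip $|m|\le C\rho$, so the first equation gives
$$
\Big|\frac d{dt}\int\rho\, e^{-|x|/L}dx\Big|\le \frac CL\int\rho\, e^{-|x|/L}dx .
$$
Gronwall's inequality and $L\to\infty$ show that $\int\rho(t)\,dx=M$ for all $t$. Hence, on bounded time intervals, $\rho$, $m$, $\rho u^2+\kappa\rho^\gamma$, $\eta$ and $q$ are bounded in $L^1\cap L^\infty$. By density, \eqref{euler} may then be tested between any two times $s<t$ with any function in $H^1(\R\times(s,t))$.

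The Barenblatt solution of \eqref{pme} is
\begin{equation}\label{bar}
\bar\rho(x,t)=(1+t)^{-k}\Big(A_0-\frac{(\gamma-1)\,x^2}{2\gamma(\gamma+1)(1+t)^{2k}}\Big)_+^{\frac1{\gamma-1}},
\end{equation}
where $A_0$ is chosen so that the mass is $M$. We put $\bar m=-(\bar\rho^\gamma)_x$ and $I_t=\{x:\bar\rho(x,t)>0\}$. From \eqref{bar}, the function $(1+t)^k\bar\rho$ is nondecreasing in $t$, and
\begin{equation}\label{moments}
\int_{I_t}\bar\rho^{\,b}\,dx=C_b(1+t)^{k(1-b)}<\infty\qquad\text{for all }b>1-\gamma .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $\gamma>1$, $\rho_0\in L^1(\R)\cap L^\infty(\R)$ and $u_0\in L^\infty(\R)$, and let $(\rho,m)$ be an $L^\infty$ entropy solution of \eqref{euler}--\eqref{data}. Assume that
$$
y_0(x)=-\int_{-\infty}^x\big(\rho_0(\xi)-\bar\rho(\xi,0)\big)\,d\xi
$$
belongs to $L^2(\R)$. Then, for all $\varepsilon>0$ and $t>0$,
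\begin{align}
\|(\rho-\bar\rho)(t)\|_1&\le C_\varepsilon(1+t)^{-\frac1{2(\gamma+1)}+\varepsilon},\label{main1}\\
\|(\rho-\bar\rho)(t)\|_{\gamma+1}^{\gamma+1}&\le C_\varepsilon(1+t)^{-\mu+\varepsilon},\qquad
\mu=\min\Big\{1,\frac{5\gamma+2}{4(\gamma+1)}\Big\}.\label{main2}
\end{align}
In particular, \eqref{lx1} and \eqref{lx3} hold for every $\gamma>1$, and \eqref{lx2} holds for every $\gamma\ge2$, even with $\varepsilon=0$.
\end{theorem}

\begin{remark}
An $H^{-1}$ estimate shows that $\rho$ is close to $\bar\rho$ at \emph{most} times. The difficulty is to reach a \emph{prescribed} time $T$ without loss. We choose a good time $t_0\in(T/4,T/2)$ and solve the PME with $r(t_0)=\rho(t_0)$. By $L^1$ contraction, $r$ stays close to $\bar\rho$. The same $H^{-1}$ estimate, now with zero initial error, shows that $\rho$ is much closer still to $r$ at most times. This leaves enough room to cross a last interval of length $\sqrt T$ with a crude bound. The velocity of the Barenblatt flow, which jumps at the vacuum boundary, is never differentiated.

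Several ingredients are borrowed. The entropy of Section 4 and its expansion at $m=0$ come from \cite{HPW}; a finer expansion for all $\gamma>1$ is \cite[Lemma 4.2]{LX2}. Testing the momentum equation with the primitive of $\bar\rho-\rho$ is the basic step of \cite{HMP,HPW,GHW}. The same device is used for relaxation limits by Junca and Rascle \cite{JR}. Inequalities like those of Lemma \ref{lem:elem}, and the use of equal masses in Lemma \ref{lem:L1}, also appear in \cite{HMP,HPW}. What we add is the restart of the PME and the comparison with a profile frozen in time (Proposition \ref{prop:frozen}).
\end{remark}

\section{Some auxiliary results}

For $a,b\ge0$ and nonnegative functions $f,h$, define
\begin{gather*}
d(a,b)=(a^\gamma-b^\gamma)(a-b),\qquad D(f,h)=\int d(f,h)\,dx,\\
e(a,b)=a^{\gamma+1}-b^{\gamma+1}-(\gamma+1)b^\gamma(a-b).
\end{gather*}

\begin{lemma}\label{lem:elem}
For $a,b\ge0$,
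$$
|a-b|^{\gamma+1}\le\max\{a,b\}^{\gamma-1}(a-b)^2\le d(a,b),\qquad
|a-b|^{\gamma+1}\le e(a,b)\le(\gamma+1)d(a,b).
$$
\end{lemma}

\begin{proof}
If $a\ge b$, then $a^\gamma-b^\gamma\ge a^{\gamma-1}(a-b)$. By symmetry this gives the first chain. For the second, write $e(a,b)=(\gamma+1)\int_b^a(\xi^\gamma-b^\gamma)\,d\xi$ and use $|\xi-b|^\gamma\le|\xi^\gamma-b^\gamma|\le|a^\gamma-b^\gamma|$.
\end{proof}

\begin{lemma}\label{lem:L1}
If $f\ge0$ has mass $M$ and $\ell>2$, then
$$
\|f-\bar\rho(t)\|_1\le C_\ell\big[(1+t)^{\gamma k}D(f,\bar\rho(t))\big]^{1/\ell}.
$$
\end{lemma}

\begin{proof}
Let $w=(\bar\rho-f)_+$. The masses are equal, so $\|f-\bar\rho\|_1=2\int_{I_t}w\,dx$. Since $w\le\bar\rho$, we have $w^\ell\bar\rho^{\gamma+1-\ell}\le w^2\bar\rho^{\gamma-1}\le d(f,\bar\rho)$ on $I_t$. H\"older's inequality gives
$$
\int_{I_t}w\,dx\le D(f,\bar\rho)^{1/\ell}\Big(\int_{I_t}\bar\rho^{\,1-\frac{\gamma}{\ell-1}}dx\Big)^{1-1/\ell},
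$$
and \eqref{moments} applies because $\ell>2$.
\end{proof}

Next we recall the classical theory of the Cauchy problem for the PME.

\begin{lemma}[\cite{AB}, {\cite[Chapter 9]{VAZ}}]\label{lem:pme}
Let $r_0\in L^1(\R)\cap L^\infty(\R)$ be nonnegative with mass $M$. Then \eqref{pme} has a unique bounded nonnegative weak solution $r\in C([t_0,\infty);L^1(\R))$ with $r(t_0)=r_0$. It has the following properties.

\noindent{\rm(a)} The mass is conserved, and the $L^1$ distance between two such solutions is nonincreasing in time.

\noindent{\rm(b)} $(\gamma+1)\int_{t_0}^\infty\|(r^\gamma)_x\|^2dt\le\|r_0\|_{\gamma+1}^{\gamma+1}$.

\noindent{\rm(c)} For $\tau=t-t_0>0$, one has $\|r(t)\|_\infty\le C\tau^{-k}$ and $(r^{\gamma-1})_{xx}\ge-C/\tau$ in the sense of distributions, where $C=C(\gamma,M)$.
\end{lemma}

The function $\bar\rho$ is such a solution, from any initial time $t_0\ge0$. We need two standard consequences of (c).

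\begin{lemma}\label{lem:reg}
Let $\beta=\min\{1,\frac1{\gamma-1}\}$. In the setting of Lemma \ref{lem:pme}, with $C=C(\gamma,M)$,
$$
\|(r^\gamma)_x(t)\|^2\le C\tau^{-1-\gamma k},\qquad
|r(x,t)-r(x',t)|\le C\tau^{-k(1+\beta)}|x-x'|^\beta .
$$
\end{lemma}

\begin{proof}
Put $v=r(t)^{\gamma-1}\ge0$. By (c), $\|v\|_\infty\ge v(x+\xi)\ge v_x(x)\xi-C\xi^2/\tau$ for a.e.\ $x$ and all $\xi$. Optimizing in $\xi$ gives $v_x^2\le C\|v\|_\infty/\tau\le C\tau^{-2\gamma k}$. Since $(r^\gamma)_x=\frac\gamma{\gamma-1}rv_x$ and $\|r(t)\|^2\le CM\tau^{-k}$, the first bound follows. The second follows from $|v_x|\le C\tau^{-\gamma k}$ and $r=v^{1/(\gamma-1)}$. Indeed, the function $v\mapsto v^{1/(\gamma-1)}$ is $\beta$-H\"older if $\gamma\ge2$, and if $\gamma<2$ its derivative is at most $C\tau^{-k(2-\gamma)}$ for $0\le v\le C\tau^{-k(\gamma-1)}$.
\end{proof}

\section{Properties of the entropy and two comparison estimates}

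From now on $\eta$ is the entropy \eqref{pair} generated by
$$
g(\xi)=c_\gamma|\xi|^\sigma,\qquad \sigma=\frac{2\gamma}{\gamma-1}>2,\qquad c_\gamma^{-1}=\int_{-1}^1|z|^\sigma(1-z^2)^\lambda dz .
$$
We write $\eta=\rho^{\gamma+1}+W$ and
$$
K(t)=\int W\,dx,\qquad E(t)=\int\eta\,dx=\|\rho(t)\|_{\gamma+1}^{\gamma+1}+K(t).
$$

\begin{lemma}\label{lem:entropy}
We have
\begin{equation}\label{W}
c\big(m^2+(\rho u^2)^{1+1/\gamma}\big)\le W\le m\eta_m .
\end{equation}
Moreover, there is a set $\G\subset(0,\infty)$ of full measure such that
\begin{equation}\label{mono}
E(t)+\alpha\int_s^tK\,d\tau\le E(s)\qquad\text{for all }s<t\text{ in }\G .
\end{equation}
\end{lemma}

\begin{proof}
All terms of \eqref{W} vanish at vacuum. For $\rho>0$, let $a=u/\rho^\theta$ and $\Phi(a)=\int_{-1}^1g(a+z)(1-z^2)^\lambda dz$. Then $\Phi$ is even, $\Phi(0)=1$, and
$$
W=\rho^{\gamma+1}(\Phi(a)-1),\qquad m\eta_m=\rho^{\gamma+1}a\Phi'(a).
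$$
The upper bound in \eqref{W} is thus the convexity of $\Phi$. The function $\Phi''(a)/(1+|a|^{\sigma-2})$ is continuous and positive, and it has a positive limit as $|a|\to\infty$. So it is bounded below by a positive constant. Integrating twice, and using $2<2+2/\gamma<\sigma$, we get
$$
\Phi(a)-1\ge c(a^2+|a|^\sigma)\ge c(a^2+|a|^{2+2/\gamma}).
$$
Multiplication by $\rho^{\gamma+1}$ gives the lower bound.

By \eqref{entropy} and \eqref{W}, $\eta_t+q_x+\alpha W\le0$. All three functions $\eta,q,W$ are integrable on strips, so $E'+\alpha K\le0$ in distributions. We take for $\G$ the set of Lebesgue points of $E$.
\end{proof}

The first comparison estimate is averaged in time. It holds for an arbitrary solution of the PME.

\begin{proposition}\label{prop:average}
Let $t_0\in\G$, let $r$ be as in Lemma \ref{lem:pme}, and suppose that $r(t_0)-\rho(t_0)=(Y_0)_x$ with $Y_0\in L^2(\R)$. Then, with $C=C(\gamma)$,
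$$
\int_{t_0}^\infty\big(D(\rho,r)+K\big)dt\le C\big(\|Y_0\|^2+E(t_0)+\|r(t_0)\|_{\gamma+1}^{\gamma+1}\big).
$$
\end{proposition}

\begin{proof}
Let $n=-(r^\gamma)_x$ and $Y(t)=Y_0+\int_{t_0}^t(m-n)\,d\tau$. Since $\rho_t+m_x=0$ and $r_t+n_x=0$, we have
$$
Y_t=m-n,\qquad Y_x=r-\rho .
$$
In particular, $Y\in H^1(\R\times(t_0,t))$ for every $t>t_0$. Testing the momentum equation with $Y$, and recalling that $\alpha=\kappa$, gives
$$
\Big[\int mY\,dx\Big]_{t_0}^t=\int_{t_0}^t\!\!\int\big(m(m-n)+(\rho u^2+\kappa\rho^\gamma)(r-\rho)-\kappa mY\big)dx\,d\tau .
$$
An integration by parts gives
$$
\Big[\frac\kappa2\int Y^2dx\Big]_{t_0}^t=\kappa\int_{t_0}^t\!\!\int\big(mY-r^\gamma(r-\rho)\big)dx\,d\tau .
$$
The sum of these identities is
\begin{equation}\label{identity}
\Big[\int\Big(mY+\frac\kappa2Y^2\Big)dx\Big]_{t_0}^t+\kappa\int_{t_0}^tD(\rho,r)\,d\tau
=\int_{t_0}^t\!\!\int\big(m(m-n)+\rho u^2(r-\rho)\big)dx\,d\tau .
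\end{equation}
By Young's inequality, \eqref{W} and Lemma \ref{lem:elem}, the integrand on the right is at most $\frac\kappa2d(\rho,r)+CW+n^2$. Also $mY+\frac\kappa2Y^2\ge-\frac1{2\kappa}m^2$, and $\|m(t)\|^2\le CE(t_0)$ for $t\ge t_0$ in $\G$. Hence, for such $t$,
$$
\frac\kappa2\int_{t_0}^tD(\rho,r)\,d\tau\le C\big(\|Y_0\|^2+E(t_0)\big)+C\int_{t_0}^t\big(K+\|n\|^2\big)d\tau .
$$
We conclude by \eqref{mono} and Lemma \ref{lem:pme}(b), letting $t\to\infty$.
\end{proof}

The second estimate compares $\rho$ with a profile that does not depend on time.

\begin{proposition}\label{prop:frozen}
Let $0\le h\in L^1(\R)\cap L^\infty(\R)$ with $h^\gamma\in H^1(\R)$, and let $s<T$ belong to $\G$. Then, with $C=C(\gamma)$,
$$
\|\rho(T)-h\|_{\gamma+1}^{\gamma+1}\le C\big(D(\rho(s),h)+K(s)+(T-s)\|(h^\gamma)_x\|^2\big).
$$
\end{proposition}

\begin{proof}
Consider
$$
F(t)=K(t)+\int e(\rho(t),h)\,dx=E(t)-(\gamma+1)\int h^\gamma\rho(t)\,dx+\gamma\int h^{\gamma+1}dx .
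$$
We use \eqref{mono}, the continuity equation tested with $h^\gamma$, and $K\ge c\|m\|^2$. They give
$$
F(T)-F(s)\le\int_s^T\Big(-c\|m\|^2+(\gamma+1)\|(h^\gamma)_x\|\,\|m\|\Big)dt\le C(T-s)\|(h^\gamma)_x\|^2 .
$$
By Lemma \ref{lem:elem}, $F(T)\ge\|\rho(T)-h\|_{\gamma+1}^{\gamma+1}$ and $F(s)\le K(s)+(\gamma+1)D(\rho(s),h)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The estimates are clear for $t\le16$, since $\rho$ and $\bar\rho$ are then bounded in $L^1\cap L^\infty$. By weak continuity in time and lower semicontinuity of the norms, it suffices to prove them at times $T\in\G$ with $T\ge16$. Fix such a $T$ and a number $\ell>2$. Constants may depend on $\ell$, but not on $T$.

\subsection{Choice of the restarting time}

Fix $t_1\in\G\cap(0,1)$, independent of $T$. Proposition \ref{prop:average} applies at time $t_1$ with $r=\bar\rho$ and $Y_0=y_0+\int_0^{t_1}(m-\bar m)\,dt\in L^2(\R)$. It yields
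\begin{equation}\label{basic}
\int_1^\infty\big(D(\rho,\bar\rho)+K\big)dt\le C .
\end{equation}
So there is $t_0\in\G\cap(T/4,T/2)$ with $D(\rho(t_0),\bar\rho(t_0))+K(t_0)\le C/T$. By Lemma \ref{lem:L1},
\begin{equation}\label{startL1}
\|\rho(t_0)-\bar\rho(t_0)\|_1\le CT^{(\gamma k-1)/\ell}=CT^{-k/\ell}.
\end{equation}
By Lemma \ref{lem:elem} and \eqref{moments},
\begin{equation}\label{startE}
E(t_0)\le C\big(\|\bar\rho(t_0)\|_{\gamma+1}^{\gamma+1}+D(\rho(t_0),\bar\rho(t_0))\big)+K(t_0)\le CT^{-\gamma k}.
\end{equation}

\subsection{An intermediate profile}

Let $r$ solve the PME with $r(t_0)=\rho(t_0)$. Proposition \ref{prop:average} with $Y_0=0$, together with \eqref{startE}, gives
$$
\int_{t_0}^\infty\big(D(\rho,r)+K\big)dt\le CT^{-\gamma k}.
$$
So there is $s\in\G\cap(T-\sqrt T,T)$ with $D(\rho(s),r(s))+K(s)\le CT^{-\gamma k-1/2}$. We set
$$
h=r(s).
$$
Since $s-t_0\ge T/4$, Lemma \ref{lem:reg} gives $\|(h^\gamma)_x\|^2\le CT^{-1-\gamma k}$. Therefore, by Proposition \ref{prop:frozen},
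\begin{equation}\label{near1}
\|\rho(T)-h\|_{\gamma+1}^{\gamma+1}\le CT^{-\gamma k-1/2}.
\end{equation}

The profile $h$ is also close to $\bar\rho(T)$. The monotonicity of $(1+t)^k\bar\rho$ gives $\bar\rho(T)\ge\frac{1+s}{1+T}\bar\rho(s)$, whence
$$
\|\bar\rho(s)-\bar\rho(T)\|_1=2\int(\bar\rho(s)-\bar\rho(T))_+dx\le2MT^{-1/2}.
$$
By $L^1$ contraction and \eqref{startL1}, the function $f=h-\bar\rho(T)$ thus satisfies
\begin{equation}\label{near2}
\|f\|_1\le\|r(t_0)-\bar\rho(t_0)\|_1+2MT^{-1/2}\le CT^{-k/\ell}.
\end{equation}

\subsection{The decay rates}

The densities $\rho(T)$ and $\bar\rho(T)$ have equal masses, and $|I_T|\le CT^k$. So \eqref{near1}, \eqref{near2} and H\"older's inequality give
\begin{align*}
\|(\rho-\bar\rho)(T)\|_1&=2\int_{I_T}(\bar\rho-\rho)_+(T)\,dx\le2\|f\|_1+2|I_T|^{\gamma k}\|\rho(T)-h\|_{\gamma+1}\\
&\le CT^{-k/\ell}+CT^{-k/2}.
\end{align*}
Taking $\ell$ close to $2$ proves \eqref{main1}.

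Next, Lemma \ref{lem:reg} applies to both $h$ and $\bar\rho(T)$. Hence $f$ is $\beta$-H\"older with constant $CT^{-k(1+\beta)}$. Around a maximum point of $|f|$ we therefore have $|f|\ge\frac12\|f\|_\infty$ on an interval of length $c\,(T^{k(1+\beta)}\|f\|_\infty)^{1/\beta}$. It follows that $\|f\|_\infty\le CT^{-k}\|f\|_1^{\beta/(1+\beta)}$. As $\frac{\gamma\beta}{1+\beta}=\min\{1,\frac\gamma2\}$, we obtain from \eqref{near2}
$$
\|f\|_{\gamma+1}^{\gamma+1}\le\|f\|_\infty^\gamma\|f\|_1\le CT^{-\gamma k-\frac k\ell\left(1+\min\{1,\gamma/2\}\right)}.
$$
The exponent tends to $-\mu$ as $\ell\downarrow2$. Since $\gamma k+\frac12>1\ge\mu$, this bound and \eqref{near1} prove \eqref{main2}.

It remains to compare exponents. Estimates \eqref{lx1} and \eqref{lx3} follow from \eqref{main1} and \eqref{main2}, because
$$
\frac1{2(\gamma+1)}>\frac\gamma{2(\gamma+1)^2},\qquad 1>\frac{\gamma^2+2\gamma}{(\gamma+1)^2},\qquad
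\frac{5\gamma+2}{4(\gamma+1)}-\frac{\gamma^2+2\gamma}{(\gamma+1)^2}=\frac{\gamma^2-\gamma+2}{4(\gamma+1)^2}>0 .
$$
If $\gamma\ge2$, then $\mu=1$, and interpolation gives
$$
\|\rho-\bar\rho\|_\gamma^\gamma\le\|\rho-\bar\rho\|_1^{1/\gamma}\big(\|\rho-\bar\rho\|_{\gamma+1}^{\gamma+1}\big)^{1-1/\gamma}
\le C_\varepsilon(1+t)^{-1+\frac{2\gamma+1}{2\gamma(\gamma+1)}+\varepsilon}.
$$
This implies \eqref{lx2}, because
$$
1-\frac{2\gamma+1}{2\gamma(\gamma+1)}-\frac{\gamma^2+\gamma-1}{(\gamma+1)^2}=\frac{\gamma-1}{2\gamma(\gamma+1)^2}>0 .
$$
All these inequalities are strict, so $\varepsilon=0$ is allowed in \eqref{lx1}--\eqref{lx3}. The proof is complete.\qed

\begin{remark}
The exponent $\frac1{2(\gamma+1)}$ in \eqref{main1} cannot be increased. Fix $b\in(\frac12,\gamma k)$, and consider any entropy solution with $u_0=0$ and $\rho_0=\frac{Mb}2(1+|x|)^{-1-b}$. Then $y_0\in L^2(\R)$. For large $T\in\G$, write $I_T=(-L,L)$, so that $L$ is comparable to $T^k$. Let $\phi(x)=\chi(x/L)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. With $\Pi=\rho u^2+\kappa\rho^\gamma$, the system \eqref{euler} gives
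$$
\Big[\int(\kappa\phi\rho+\phi'm)\,dx\Big]_0^T=\int_0^T\!\!\int\phi''\,\Pi\,dx\,dt .
$$
On $(L,\infty)\times(0,T)$ we have $\bar\rho=0$. So \eqref{W} and \eqref{basic} bound $\Pi$ in $L^{1+1/\gamma}$ of this set, uniformly in $T$. By H\"older's inequality, the right side above is $O(L^{-2}(LT)^k)=O(L^{-\gamma k})$. By \eqref{W}, \eqref{mono} and \eqref{startE}, $|\int\phi'm(T)\,dx|\le CL^{-1/2}E(T)^{1/2}\le C/L$. Hence
$$
\|(\rho-\bar\rho)(T)\|_1\ge\int\phi\rho(T)\,dx\ge cL^{-b}-CL^{-\gamma k}\ge cT^{-\frac b{\gamma+1}}
$$
for large $T\in\G$, and $b$ may be taken arbitrarily close to $\frac12$.
\end{remark}

\end{document}
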